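\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Shading Determines Shape for Generic Surfaces under Oblique Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The brightness of a matte surface records only the angle between its normal and the light. In 1991, J.~Oliensis proved that one image nevertheless determines a generic smooth object, provided that the light comes from the direction of the viewer. For other directions he argued that the ambiguity is essentially finite. We prove uniqueness for oblique and unknown light. Without any depth data, one image of a generic solid that neither occludes nor shadows itself determines the light, and determines the shape on the basins of all its peaks. Under an explicit open condition, this gives the whole lit surface. For a generic patch whose boundary heights are known up to finitely many parameters, one image determines the light and the entire patch among all $C^1$ surfaces, up to the convex--concave reflection. The proofs count the constraints carried by characteristic curves.
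\end{abstract}

\maketitle

\section{Introduction}

A matte (Lambertian) surface $z=u(x)$, $x\in\Omega\subseteq\R^2$, seen from far above and lit from far away, produces the image
\begin{equation}\label{E:image}
I=b+\max(\ell\cdot n_u,\,0),\qquad n_u=\frac{(-\nabla u,1)}{\sqrt{1+|\nabla u|^2}}.
\end{equation}
Here $b\in\R$ is the ambient level. The nonzero vector $\ell=(\ell_H,\ell_3)\in\R^2\times\R$ points towards the source, and its length is the intensity of the source times the albedo. We call $\lambda=(b,\ell)$ the \emph{illumination}. It is \emph{frontal} if $\ell_H=0$ and $\ell_3>0$, and \emph{oblique} if $\ell_H\ne0$ and $\ell_3>0$.

The shape from shading problem, formulated by B.~Horn \cite{Ho70}, is to recover $u$ from $I$. Two ambiguities are always present. A constant may be added to $u$, and $(u,\lambda)$ may be replaced by its \emph{reflection} $(-u,\lambda^*)$, where $\lambda^*=(b,(-\ell_H,\ell_3))$.
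\begin{quote}
\textbf{Uniqueness problem.} Apart from these ambiguities, does one image of a generic smooth surface, lit from an arbitrary direction, determine the surface?
\end{quote}

The difficulty comes from the \emph{singular points}, where the surface faces the light. Such a point is generically a peak, a pit or a saddle of the height measured towards the light, and the brightness nearby does not say which. The local theory is due to A.~Bruss \cite{Br82} and B.~Saxberg \cite{Sa92}. J.~Oliensis \cite{Ol91a} proved global uniqueness for generic objects wholly in view, when the illumination is symmetric about the viewing direction. In \cite{Ol91b} he took up general directions. He argued that a typical image leaves an essentially finite ambiguity, and found that regions bordering the boundary can be infinitely ambiguous.

Later work has mostly supplied the missing information as data. The results of E.~Rouy and A.~Tourin \cite{RT92}, of P.-L.~Lions, Rouy and Tourin \cite{LRT93}, and of P.~Dupuis and Oliensis \cite{DO94} characterise a solution by its heights at singular points, or select an extremal one; see \cite{PCF06} for a unified account. The algorithm analysed in \cite{SKB96} searches through the possible types of the singular points. In all of these the light is known. A.~Blake, A.~Zisserman and G.~Knowles \cite{BZK85} studied patches with a known bounding contour, and Blake \cite{Bl87} described the ambiguities of source and shape that arise there. For quadratic patches under unknown light, Y.~Xiong et al.\ \cite{Xi15} showed that there are generically four solutions.

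We answer the question in two settings. In both, the illumination is unknown, and neither the heights nor the types of the singular points are given. ``Generic'' will mean residual and also prevalent; the definition is in Section \ref{S:tools}.

Section \ref{S:solids} treats a whole object with no depth data. We show that an oblique image of a generic solid determines its shape on the basins of its peaks (Theorem \ref{T:solid}). There, the finite ambiguity of \cite{Ol91b} does not occur. If the rim of the solid is not too steep, the whole lit surface is determined (Corollary \ref{C:solid}). Section \ref{S:patches} treats a patch whose boundary heights are known up to finitely many parameters. We show that a generic patch and its illumination are determined up to reflection, even among surfaces that are only $C^1$ (Theorem \ref{T:patch}). To our knowledge, both results are new even for known oblique light.

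The two proofs rest on one observation. Along a characteristic curve, the slope and height of any interpretation of the image are transported by ordinary differential equations. If the curve is tied down at both ends, by a singular point or by boundary data, the two ends must be compatible, and this constrains the image. The true surface meets its constraints automatically. A characteristic of a false interpretation, however, crosses the true ones, and a small bump on the true surface at the crossing violates its constraint. A generic surface therefore admits no false interpretation with more constraints than free parameters. For solids, we then use plane topology to show that misreading a peak always creates such a constraint.

\section{Genericity and characteristics}\label{S:tools}

This section fixes our notion of genericity and collects the geometric facts used later. Most of the material is standard.

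Throughout, $\Omega$ is a bounded connected open subset of $\R^2$, and \emph{smooth} means $C^\infty$. A function is \emph{flat} at a point if it vanishes there with all its derivatives. For $p,q\in\R^2$ we write $p\wedge q=p_1q_2-p_2q_1$ and $\jb p=\sqrt{1+|p|^2}$.

Let $\F$ be a separable Fr\'echet space that contains $C_c^\infty(\Omega)$ and is continuously included in $C^\infty(\Omega)$. A subset of $\F$ is \emph{analytic} if it is the projection of a Borel subset of $\F\times P$, for some Polish space $P$.

\begin{definition}
An analytic set $\B\subseteq\F$ is \emph{thin} if there is a finite-dimensional subspace $V\subseteq C_c^\infty(\Omega)$ such that, for every $u\in\F$, the set $\{\varphi\in V:u+\varphi\in\B\}$ is covered by countably many compact sets of Lebesgue measure zero. A property is \emph{generic} if the functions that lack it are covered by countably many thin sets.
\end{definition}

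Analytic sets have the Baire property and are universally measurable. Hence thin sets are meagre, by the Kuratowski--Ulam theorem; see \cite{Ke95} for these three facts. They are also Haar null \cite{Ch72}, as Lebesgue measure on a ball of $V$ shows. So a generic property holds on a set that is both residual and prevalent in the sense of \cite{HSY92}.

We fix a countable set $\D\subseteq C_c^\infty(\Omega)$ that contains, for each closed rational disc in $\Omega$, a dense subset of the smooth functions supported in that disc.

The first lemma is a special case of Thom's transversality theorem.

\begin{lemma}\label{L:jets}
Let $S$ be a countable union of submanifolds of codimension at least $3$ in the jet space $J^k(\Omega,\R)$. For generic $u$, the jet $j^ku$ never meets $S$.
\end{lemma}

\begin{proof}
It suffices to work over an open disc $D$ with closure in $\Omega$. The functions whose jet meets $S$ over $D$ form an $F_\sigma$ set. Let $V$ consist of the polynomials of degree at most $k$, multiplied by a cut-off function equal to $1$ on $D$. For each $u$, the map $(x,\varphi)\mapsto j^k(u+\varphi)(x)$ is a diffeomorphism from $D\times V$ to $J^k(D,\R)$. The preimage of $S$ is a countable union of manifolds of dimension less than $\dim V$. Its projection to $V$ is therefore $\sigma$-compact and null.
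\end{proof}

\begin{lemma}\label{L:alg}
For generic $u$, no nonzero polynomial in the five quantities $(\nabla u,D^2u)$ vanishes on a nonempty open subset of $\Omega$.
\end{lemma}

\begin{proof}
Fix a rational disc and a degree $d$. Let $M_1,\dots,M_r$ be the monomials of degree at most $d$ in five variables, and choose distinct points $x_1,\dots,x_r$ of the disc. A relation of degree at most $d$ on the disc forces
\[
\det\big(M_i(\nabla u(x_j),D^2u(x_j))\big)=0.
\]
This determinant is a nonzero polynomial in the $2$-jets at the points $x_j$. Taking for $V$ a space that realises all such jets, we see that its zero set in $\F$ is thin.
\end{proof}

We now turn to characteristics. Given $\lambda=(b,\ell)$, put
\[
a=\frac{\ell}{|\ell|},\qquad R(p)=R_\lambda(p)=b+\frac{\ell_3-\ell_H\cdot p}{\jb p}.
\]
On the \emph{lit set} $U=\{x\in\Omega:\ell\cdot n_u>0\}$, the image is $I=R(\nabla u)$. For a $C^1$ surface $u$ with normal $n$, define
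\[
h=a\cdot(x,u(x)),\qquad c=a\cdot n,\qquad T=a-cn,\qquad s=|T|=\sqrt{1-c^2}.
\]
Thus $h$ is the height towards the light, and $T$ is its gradient on the surface. Let $X=X_u$ be the horizontal part of $T$. Direct calculation gives
\begin{equation}\label{E:char}
T=(X,\,X\cdot\nabla u),\qquad X\cdot\nabla h=s^2,\qquad
Y_u:=-\nabla R(\nabla u)=\frac{|\ell|}{\jb{\nabla u}}\,X .
\end{equation}
So the characteristics of the equation $R(\nabla u)=I$ are the orbits of $X$, that is, the lines of steepest ascent of $h$. This description is due to Oliensis \cite{Ol91b}.

\begin{lemma}\label{L:curv}
Suppose that $R(q_0)>b$, and that $\nabla R(q_0)$ and $Y\in\R^2$ are nonzero and parallel. Then $q\mapsto(R(q),\nabla R(q)\wedge Y)$ has invertible derivative at $q_0$.
\end{lemma}

\begin{proof}
Let $\xi\neq0$ be orthogonal to $\nabla R(q_0)$. We must show that $D^2R(q_0)(\xi,\xi)\neq0$. With $g(q)=\jb q$, the product $(R-b)g$ is affine. Differentiating twice along $\xi$ gives $g\,D^2R(\xi,\xi)=-(R-b)\,D^2g(\xi,\xi)<0$.
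\end{proof}

A point $q\in U$ is \emph{singular} if $n(q)=a$, or equivalently $X(q)=0$. At such a point, let $A_u$ be the Hessian of $h$ on the surface, a symmetric operator on the tangent plane $a^\perp$. It depends linearly and invertibly on $D^2u(q)$. If $\xi\in a^\perp$ is the vector with horizontal part $x-q$, then
\begin{equation}\label{E:sing}
\begin{gathered}
T=A_u\xi+O(|\xi|^2),\qquad n=a-A_u\xi+O(|\xi|^2),\\
s^2=|A_u\xi|^2+O(|\xi|^3).
\end{gathered}
\end{equation}
We call $q$ a \emph{peak}, a \emph{pit} or a \emph{saddle} according as $A_u$ is negative definite, positive definite or indefinite. We call $A_u$ \emph{nonresonant} if its eigenvalues are nonzero and have irrational ratio.

\begin{lemma}\label{L:generic}
Fix $\lambda$. For generic $u$:
\begin{enumerate}
\item[(G1)] $A_u$ is nonresonant at every singular point;
\item[(G2)] $I$ has at most countably many critical points in $U$;
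\item[(G3)] if $\ell_H\neq0$, then $\ell_H\wedge\nabla I$ is not flat at any nonsingular point of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $n=a$ has codimension $2$, and resonance is a countable union of proper algebraic conditions on $D^2u$. Lemma \ref{L:jets} gives (G1). In particular, singular points are isolated.

At a nonsingular lit point, $Y_u\ne0$. Differentiation in the direction of a nonzero vector maps the homogeneous polynomials of degree $j+1$ onto those of degree $j$. Hence $j^3u\mapsto(\nabla I,D^2I)$ is a submersion there. The systems
\[
\nabla I=0,\ \det D^2I=0\qquad\text{and}\qquad \ell_H\wedge\nabla I=0,\ \nabla(\ell_H\wedge\nabla I)=0
\]
therefore have codimension $3$. Lemma \ref{L:jets} gives (G2) and (G3).
\end{proof}

\section{Generic solids are determined on the basins of their peaks}\label{S:solids}

In this section $\Omega$ is the silhouette of an object, a Jordan domain with smooth boundary. Near $\partial\Omega$, let $\sigma$ be the arclength coordinate of the nearest boundary point, and let $r=\operatorname{dist}(x,\partial\Omega)^{1/2}$. Let $\F$ be the space of smooth functions on $\Omega$ that are smooth in $(\sigma,r)$ up to $r=0$.

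\begin{definition}
A \emph{solid} is a function $u\in\F$ with $\partial_ru>0$ on $\partial\Omega$. Its closed graph $\Sigma_u$ is a compact smooth surface, whose boundary is the \emph{rim}. The solid is \emph{regularly lit} by $\lambda$ if, wherever $a\cdot n=0$ on $\Sigma_u$, the derivative of $a\cdot n$ along the tangent vector $a$ is positive.
\end{definition}

A solid is the visible side of a smooth body whose occluding contour is a single fold curve. It need not be convex. Regular lighting says that the surface curves away from every ray that grazes it. Both conditions are open in $\F$.

Along the rim, $n$ is the horizontal outward normal of $\Omega$, and the vertical vector $e_3$ is tangent to $\Sigma_u$ and points into it. Since $T\cdot e_3=a_3$ there, we obtain the following fact when $\ell_3>0$.
\begin{itemize}
\item[(R)] At a critical point of the restriction of $h$ to the rim, $T$ points strictly into $\Sigma_u$.
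\end{itemize}
Indeed, at such a point $T$ is orthogonal to the rim. In particular, $h$ attains its maximum in the interior, at a singular point.

Let $P(u)\subseteq U$ be the union of the \emph{basins of the peaks}: the set of points whose forward $X_u$-orbit stays in $U$ and converges to a peak.

\begin{theorem}\label{T:solid}
Let $\lambda$ be oblique. For a generic solid $u$ regularly lit by $\lambda$, the following holds. If a solid $v$, under any illumination $\lambda'$, has the same image as $u$ under $\lambda$, then $\lambda'=\lambda$ and $\nabla v=\nabla u$ on $P(u)$.
\end{theorem}

Nothing is assumed about the depth of either rim, and $v$ is not assumed to be generic. In view of the ambiguous boundary regions found in \cite{Ol91b}, some restriction such as that to $P(u)$ is to be expected.

We begin with two surfaces that have the same image under the same $\lambda$. They have the same lit set $U$ and the same set $Z$ of singular points. By \eqref{E:sing}, $A_v^2=A_u^2$ at each point of $Z$. If $A_u$ is nonresonant, then $A_u^2$ has distinct eigenvalues, so in an orthonormal basis
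\begin{equation}\label{E:signs}
A_u=\operatorname{diag}(\mu_1,\mu_2),\qquad A_v=\operatorname{diag}(\pm\mu_1,\pm\mu_2).
\end{equation}
Our task is to determine the signs. The next lemma shows that this is enough.

\begin{lemma}[Propagation]\label{L:prop}
Let $v,\tilde v$ be smooth and lit on an open set $O$, with $R(\nabla v)=R(\nabla\tilde v)$. Put $w=\tilde v-v$.
\begin{enumerate}
\item The set where $\nabla w$ vanishes, and the set where it is flat, are invariant under the flow of $X_v$ in $O$.
\item Suppose that $A_{\tilde v}=A_v$ is nonresonant at a singular point $q$. Then $\nabla w$ is flat along every $X_v$-orbit in $O$ that tends to $q$, in either direction of time.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w$ is a first integral of the smooth vector field
\[
\overline Y=-\int_0^1\nabla R(\nabla v+t\nabla w)\,dt .
\]
So both sets are invariant under the flow $\Phi_\tau$ of $\overline Y$. On both sets $\overline Y=Y_v$, which proves (1).

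In (2), $\overline Y$ and $Y_v$ have the same linear part at $q$. It is hyperbolic and, being nonresonant, has no nonconstant polynomial first integral. The lowest-order term of the Taylor series of $w-w(q)$ would be one, so $\nabla w$ is flat at $q$.

Suppose that $\Phi_\tau(x)\to q$. The convergence is exponential, so each derivative of $w$ at $\Phi_\tau(x)$ decays faster than any exponential. Each derivative of $\Phi_\tau$ at $x$ grows at most exponentially. Differentiating $w=w\circ\Phi_\tau$ shows that $\nabla w$ is flat at $x$. Hence $\overline Y=Y_v$ on the local stable and unstable manifolds of $\overline Y$. These are then contained in those of $Y_v$, and have the same dimensions, so they coincide with them near $q$. Now apply (1).
\end{proof}

A \emph{connection} of $v$ is a nonconstant orbit of $X_v$ in $U$ that tends to a singular point in both directions of time. The following is the main step.

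\begin{proposition}[No false connections]\label{P:conn}
Let $\lambda$ be oblique. For a generic solid $u$, if a solid $v$ has the same image under $\lambda$, then $A_v=A_u$ at both ends of every connection of $v$.
\end{proposition}

\begin{proof}
We may assume (G1) and (G3). Let $\gamma$ be a connection of $v$ with $A_v\ne A_u$ at one of its ends.

\emph{Step 1: there is a point of $\gamma$ at which $X_u\wedge X_v$ is not flat.}
Suppose that $X_u\wedge X_v$ is flat at $x_0\in\gamma$. Then $\nabla u(x_0)$ and $\nabla v(x_0)$ are points with parallel tangents on one level curve of $R$. This curve is one branch of the nondegenerate conic
\[
(a_3-a_H\cdot p)^2=c^2(1+|p|^2),\qquad 0<c<1 .
\]
If the two points are distinct, the conic is an ellipse, so $c>|a_H|$, and they are symmetric about its centre
\[
m(c)=-\frac{a_3\,a_H}{c^2-|a_H|^2}.
\]
Near $x_0$, put $g=\nabla u$ if the points coincide, and $g=2m(c)-\nabla u$ otherwise. In both cases $g(x_0)=\nabla v(x_0)$, and
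\[
R(g)=I,\qquad \nabla R(g)\wedge X_u=0 .
\]
The field $\nabla v$ satisfies the same equations, up to an error that is flat at $x_0$. By Lemma \ref{L:curv} and the inverse function theorem, $\nabla v-g$ is flat at $x_0$. So the curl of $g$ is flat there. In the second case this curl is $2\nabla c\wedge m'(c)$, a nonvanishing multiple of $\ell_H\wedge\nabla I$, contrary to (G3). Hence $\nabla v-\nabla u$ is flat at $x_0$. If this held all along $\gamma$, continuity would give $A_v=A_u$ at both ends.

\emph{Step 2: some bump has a nontrivial effect on $\gamma$.}
Parametrise $\gamma$ as an orbit of $Y_v$. Given $\varphi\in C_c^\infty(U\setminus Z)$, choose $\tau_1<\tau_2$ so that $\gamma$ meets $\operatorname{supp}\varphi$ only at times in $(\tau_1,\tau_2)$. Choose coordinates $(\tau,y)$ around the embedded arc $\gamma([\tau_1,\tau_2])$, with $Y_v=\partial_\tau$ and $\gamma=\{y=0\}$. Consider the Melnikov-type integral
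\[
F(y)=\int_{\tau_1}^{\tau_2}(Y_u\cdot\nabla\varphi)(\tau,y)\,d\tau .
\]
We say that $\varphi$ \emph{breaks} $\gamma$ if, for some such choices, $F^{(k)}(0)\neq0$ for some $k\geq1$.

Write $Y_u=\alpha\,\partial_\tau+\beta\,\partial_y$. Let $\alpha_j(\tau)$ and $\beta_j(\tau)$ be the Taylor coefficients in $y$, with $\alpha_{-1}=0$. By Step 1, $\beta_j(\tau_0)\neq0$ for some $j$ and $\tau_0$. Take $\varphi$ supported in a small rational disc containing $\gamma(\tau_0)$, and equal to $y^N\psi(\tau)$ for small $y$. Integrating by parts,
\[
F(y)=\int\big(N\beta y^{N-1}-y^N\partial_\tau\alpha\big)\psi\,d\tau .
\]
The coefficient of $y^{N+j-1}$ is $\int(N\beta_j-\alpha_{j-1}')\psi\,d\tau$. For $N=2$ or $N=3$, the factor $N\beta_j-\alpha_{j-1}'$ is nonzero at $\tau_0$. So $\varphi$ breaks $\gamma$ for a suitable $\psi$. By approximation, so does some element of $\D$.

\emph{Step 3: the exceptional solids are covered by thin sets.}
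For $\varphi\in\D$, let $\B_\varphi$ be the set of solids $u$ such that (G1) holds, $\operatorname{supp}\varphi\subseteq U\setminus Z$, and $\varphi$ breaks a connection of some solid $v$ with the same image. These are Borel conditions on $u$, $v$ and a point of the connection, so $\B_\varphi$ is analytic. By Steps 1 and 2, it suffices to show that $\B_\varphi$ meets each line parallel to $\varphi$ in a countable set.

Suppose not, and choose one $v$ for each point of the intersection. Since $\F$ is separable, one of the resulting pairs $(u,v)$ is a limit of others, $(u+\varepsilon\varphi,\tilde v)$, with $0\neq\varepsilon\to0$. Let $\gamma$ and $k$ belong to $(u,v)$, and put $w=\tilde v-v$, so that $w\to0$ in $C^\infty(\Omega)$.

The images of $v$ and $\tilde v$ agree off $\operatorname{supp}\varphi$. By \eqref{E:signs}, eventually $A_{\tilde v}=A_v$ at both ends of $\gamma$. Lemma \ref{L:prop}, with $O=U\setminus\operatorname{supp}\varphi$, shows that $\nabla w$ is flat at $\gamma(\tau_1)$ and at $\gamma(\tau_2)$.

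Now expand the equation $R(\nabla v+\nabla w)=R(\nabla u+\varepsilon\nabla\varphi)$. Near the arc, this gives
\begin{equation}\label{E:transport}
\partial_\tau w=\varepsilon\,Y_u\cdot\nabla\varphi+O(\varepsilon^2)+Q(\nabla w,\nabla w).
\end{equation}
The error is $O(\varepsilon^2)$ in $C^k$, and the coefficients of the quadratic form $Q$ are bounded in $C^k$. Let $J$ be the maximum on the arc of the absolute values of the derivatives of $w$ of orders $1,\dots,k$. On the arc, the derivatives of $Q(\nabla w,\nabla w)$ of order at most $k$ are $O(\|w\|_{C^{k+1}}J)=o(J)$.

The derivatives of $w$ involving $\tau$ can be read off from \eqref{E:transport}. The pure $y$-derivatives are found by integrating from $\tau_1$, where they vanish. Thus $J\leq C|\varepsilon|+o(J)$, and so $J=O(\varepsilon)$. Applying $\partial_y^k$ to \eqref{E:transport} and integrating, we obtain
\[
0=\partial_y^kw(\tau_2,0)=\varepsilon F^{(k)}(0)+o(\varepsilon),
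\]
a contradiction.
\end{proof}

It remains to show that a wrong choice of signs at a peak produces a connection. In the next two lemmas, $\lambda$ is oblique, $u$ is a regularly lit solid satisfying (G1), and $v$ is a solid with the same image under $\lambda$. The set $Z$ is finite, since its points are isolated and stay away from the rim.

At a point of $\partial U\cap\Omega$ we have $X_v=a_H=X_u$. The functions $a\cdot n_v$ and $a\cdot n_u$ have the same gradient there, because they agree on $U$. Hence:
\begin{itemize}
\item[(S)] Along $\partial U\cap\Omega$, the field $X_v=a_H$ points strictly into $U$.
\end{itemize}

\begin{lemma}\label{L:pit}
Every pit of $v$ is the initial point of a connection of $v$.
\end{lemma}

\begin{proof}
We work on $\Sigma_v$, with its functions $h$ and $T$, and extend the surface slightly beyond the rim. Let $W$ be the set of points whose backward orbit stays in $U$ and tends to the given pit. This set is open and backward invariant, and it misses the rim. Let $y$ minimise $h$ on the nonempty compact set $\overline W\setminus W$. Then
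\begin{equation}\label{E:clopen}
\overline W\cap\{h<h(y)\}\subseteq W .
\end{equation}

Suppose that $T(y)\ne0$. By continuity of the flow, a short backward orbit of $y$ lies in $\overline W$. By \eqref{E:clopen} it lies in $W$, apart from $y$ itself. If $y\in U$, this gives $y\in W$, which is false. By (S), $y\notin\partial U\cap\Omega$. So $y$ is on the rim, and by (R) it is not a critical point of $h$ on the rim. Therefore $(h,r)$ are coordinates near $y$. In a small coordinate box, the set $\{h<h(y),\ r\geq0\}$ is connected and meets $W$. By \eqref{E:clopen} it is contained in $W$. But it contains points of the rim, a contradiction.

Hence $y$ is a singular point, different from the pit. Take a small closed disc in $U$ around $y$ containing no other singular point, and points $y_i\in W$ tending to $y$. Their backward orbits first meet the boundary of the disc at points $z_i$, after times that tend to infinity. A limit point $z$ of the $z_i$ has its forward orbit in the disc, so this orbit tends to $y$. Then $h(z)<h(y)$, and $z\in W$ by \eqref{E:clopen}. The orbit of $z$ is the required connection.
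\end{proof}

Call a singular point \emph{mixed} if exactly one sign in \eqref{E:signs} is negative.

\begin{lemma}\label{L:mixed}
Every mixed point is an end of a connection of $v$.
\end{lemma}

\begin{proof}
On $\overline U\setminus Z$, the projections of $n_u$ and $n_v$ to $a^\perp$ have the same nonzero length. Let $\theta\in\R/2\pi\mathbf Z$ be the angle from the first to the second. In $U\setminus Z$, we have $\theta=0$ exactly where $\nabla u=\nabla v$.

On the rim, $\theta=0$. On $\partial U\cap\Omega$, both normals lie in $a^\perp$ and point upwards, so $\theta\neq\pi$. By compactness and Sard's theorem, we can choose a regular value $\theta_1\notin\{0,\pi\}$ of $\theta$ that is not attained on $\partial U$.

By \eqref{E:sing}, $\theta$ tends to $0$ or $\pi$ at a singular point that is not mixed. At a mixed point, $A_v\xi$ is the reflection of $A_u\xi$ in an eigenline. Let $(\varrho,\phi)$ be the polar coordinates of $A_u\xi$, measured from this line. Then $\theta=-2\phi+O(\varrho)$, smoothly up to $\varrho=0$. So, near a mixed point, each level set of $\theta$ consists of two arcs ending at the point, and the arcs of $\{\theta=0\}$ alternate with those of $\{\theta=\theta_1\}$.

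It follows that $\{\theta=\theta_1\}$, together with the mixed points, is a compact topological $1$-manifold in $U$. Its component through a given mixed point $q$ is a Jordan curve $C$. The interior of $C$ lies in $U$. Indeed, it lies in $\Omega$, and by (S) every point of $\Omega\setminus U$ is joined to $\partial\Omega$ by an unlit segment in the direction $-a_H$.

One of the two arcs of $\{\theta=0\}$ at $q$ lies inside $C$. By Lemma \ref{L:prop}(1), it is part of an orbit of $X_v$ along which $\theta=0$. This orbit cannot meet $C$, so it stays in a compact subset of $U$. Since $h$ increases along it and $Z$ is finite, it tends to singular points in both directions. One of these is $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:solid}]
We first recover the light, by the usual argument from the occluding contour. On $\partial\Omega$ the two solids have the same horizontal normal $\nu$, which takes every direction. So
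\[
b'+\max(\ell_H'\cdot\nu,0)=b+\max(\ell_H\cdot\nu,0)
\]
for all unit vectors $\nu$. Hence $b'=b$ and $\ell_H'=\ell_H$. Since $u$ has a singular point, $\max I=b+|\ell|$. If $\ell_3'\leq0$, the image of $v$ would be at most $b+|\ell_H|<b+|\ell|$. So $\ell_3'>0$. Then $v$ also has a singular point, and $|\ell'|=|\ell|$. Thus $\lambda'=\lambda$.

Let $u$ satisfy (G1) and the conclusion of Proposition \ref{P:conn}, and let $q$ be a peak of $u$. If $A_v\neq A_u$ at $q$, then by \eqref{E:signs} the point $q$ is either mixed or a pit of $v$. By Lemmas \ref{L:pit} and \ref{L:mixed} it is an end of a connection of $v$, contrary to Proposition \ref{P:conn}. So $A_v=A_u$ at $q$. Lemma \ref{L:prop}(2), applied to the orbits of $X_u$, gives $\nabla v=\nabla u$ on the basin of $q$.
\end{proof}

\begin{corollary}\label{C:solid}
In Theorem \ref{T:solid}, suppose also that the rim of $u$ satisfies
\begin{equation}\label{E:rim}
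|\ell_H|\,\max_{\partial\Omega}|\partial_\sigma u|<\ell_3 .
\end{equation}
Then $v-u$ is constant on each component of the lit set.
\end{corollary}

\begin{proof}
Let $t$ be the unit tangent of $\partial\Omega$. Along the rim,
\[
T=(a\cdot t)\,(t+\partial_\sigma u\;e_3)+\big(a_3-(a\cdot t)\,\partial_\sigma u\big)\,e_3 .
\]
The first term is tangent to the rim, so by \eqref{E:rim} the vector $T$ points into $\Sigma_u$. Together with (S), this shows that no forward orbit leaves $U$. Each therefore tends to a singular point. Those that do not tend to a peak fill finitely many points and curves, so $P(u)$ is dense in $U$.
\end{proof}

\begin{remark}
Every solid is regularly lit and satisfies \eqref{E:rim} for all lights sufficiently close to the viewing direction. For each oblique light, the solids with these two properties form an open set, which contains the hemisphere when $\Omega$ is a disc. Condition \eqref{E:rim} is not imposed on $v$.
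\end{remark}

\section{Generic patches are determined by one image and their boundary}\label{S:patches}

We now consider a piece of surface with no occluding contour, so that the light can no longer be read from the boundary of the image. Let $\Omega$ be any bounded connected open set. We write $C^k(\Ob)$ for the functions whose derivatives up to order $k$ extend continuously to $\Ob$. Let $\F$ be any closed subspace of $C^\infty(\Ob)$ that contains $C_c^\infty(\Omega)$. A surface is \emph{fully lit} if $\ell\cdot n>0$ on $\Ob$.

\begin{theorem}\label{T:patch}
Fix any illumination $\lambda$ and a finite-dimensional space $E$ of continuous functions on $\partial\Omega$. For a generic $u\in\F$ fully lit by $\lambda$, the following holds. Suppose that $v\in C^1(\Ob)$ is fully lit by some $\lambda'$ and has the same image, and that
\begin{equation}\label{E:bdry}
v=\kappa u+e\quad\text{on }\partial\Omega,\qquad\text{for some }\kappa\in\R\text{ and }e\in E .
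\end{equation}
Then, up to an additive constant in $v$, the pair $(v,\lambda')$ equals $(u,\lambda)$ or $(-u,\lambda^*)$.
\end{theorem}

Since $v$ is only $C^1$, we cannot use its Taylor series as in Section \ref{S:solids}. We use instead many characteristics at once, and an inequality along each. In the next lemma, $a,h,c,s,T,X$ refer to $(v,\lambda')$, and tildes refer to a second pair. We write $\rho=|\ell'|$ and $Z=\{x\in\Ob:s(x)=0\}$.

\begin{lemma}[Comparison]\label{L:comp}
Let $v\in C^1(\Ob)$ be fully lit by $\lambda'$, with image $I$, and let $K\subseteq\Omega\setminus Z$ be compact. There are $C,\eta>0$ with the following property. Let $\tilde v\in C^1(\Ob)$ be fully lit by $\tilde\lambda'$, with
\[
\|\tilde v-v\|_{C^1}\leq1,\qquad \delta:=|\tilde\lambda'-\lambda'|<\eta,\qquad \tilde I=I\ \text{ off }K.
\]
If $Z\neq\emptyset$, suppose also that $\tilde Z$ is nonempty and misses $K$. Then there is $W\in C^1(\Ob)$ such that $|W-(\tilde v-v)|\leq C\delta$ and
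\begin{equation}\label{E:comp}
X\cdot\nabla W\leq\rho^{-1}\jb{\nabla\tilde v}\,(I-\tilde I)+C\delta s^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $w=\tilde v-v$, and denote $X\cdot\nabla$ by a dot. By \eqref{E:char}, and since $c>0$,
\begin{equation}\label{E:convex}
\begin{aligned}
\dot w=-\jb{\nabla\tilde v}\,T\cdot\tilde n
&=\jb{\nabla\tilde v}\,(c\,n\cdot\tilde n-a\cdot\tilde n)\\
&\leq\jb{\nabla\tilde v}\,(c-\tilde c+|\tilde a-a|)
\leq\rho^{-1}\jb{\nabla\tilde v}\,(I-\tilde I)+C\delta .
\end{aligned}
\end{equation}
If $Z=\emptyset$, then $s$ has a positive lower bound, and we take $W=w$.

Suppose that $Z\neq\emptyset$. Then $a$ is a normal of a graph, so $a_3>0$, and we may assume $\tilde a_3\geq a_3/2$. Put
\[
H=\tilde h-h,\qquad W=\frac{H}{\tilde a_3}=w+\frac{(\tilde a-a)\cdot(x,v)}{\tilde a_3}.
\]
Choose $0<s_1\leq a_3/8$ with $s\geq s_1$ on $K$. Where $s\geq s_1$, inequality \eqref{E:comp} follows from \eqref{E:convex}. It remains to prove that $\dot H\leq C\delta s^2$ where $s<s_1$.

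The maxima of $I$ and $\tilde I$ are $b'+\rho$ and $\tilde b'+\tilde\rho$. Both are attained off $K$, so they are equal. Hence $\tilde\rho\,(1-\tilde c)=\rho\,(1-c)$ off $K$. It follows that $|\tilde s-s|\leq C\delta s\le s$ there, if $\eta$ is small.

The vector $T'=T+\dot w\,e_3$ is tangent to the graph of $\tilde v$. Therefore
\[
\dot H=\tilde a\cdot T'-s^2\leq\tilde s\,|T'|-s^2\leq s(\tilde s-s)+\tilde s\,|\dot w| .
\]
Also $\tilde a_3\dot w=\dot H-(\tilde a-a)\cdot T$. Where $s<s_1$ we have $\tilde s/\tilde a_3\leq4s/a_3\leq\frac12$. Combining these gives $\dot H\leq\frac12|\dot H|+C\delta s^2$, which suffices.
\end{proof}

The next proof bounds the dimension of the exceptional set in finite-dimensional slices. Arguments of this kind are familiar from Lagrangian dynamics; compare \cite{BC08}.

\begin{proposition}\label{P:parallel}
For generic $u$, every pair $(v,\lambda')$ as in Theorem \ref{T:patch} satisfies $X\wedge Y_u=0$ on $\Omega$. Here $X$ belongs to $(v,\lambda')$, and $Y_u$ belongs to $(u,\lambda)$.
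\end{proposition}

\begin{proof}
Assume (G2), and suppose that $X\wedge Y_u\neq0$ at some point. Put $N=12+\dim E$.

\emph{Step 1: many characteristics with the same ends.}
The points of $Z\cap\Omega$ are maxima of $I$, so there are countably many. By Peano's theorem, each point of $\Omega\setminus Z$ lies on a maximal integral curve of $X$ in $\Omega\setminus Z$. We do not need this curve to be unique. Along it $h$ increases strictly, and
\begin{equation}\label{E:osc}
\int s^2\,d\tau\leq\max h-\min h .
\end{equation}
So neither end of the curve stays in a compact subset of $\Omega\setminus Z$. Give each end a \emph{label}: either the symbol $\partial\Omega$, if it accumulates on $\partial\Omega$, or a point of $Z\cap\Omega$ at which it accumulates.

Near a point where $X\wedge Y_u\neq0$, the level set of $h$ is a $C^1$ arc. This arc is uncountable, and there are only countably many pairs of labels. So it contains distinct points $x_1,\dots,x_N$, with $X\wedge Y_u\neq0$ at each, whose curves $\gamma_1,\dots,\gamma_N$ share a backward label $q_-$ and a forward label $q_+$.

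Since $h$ is strictly monotone along each curve, a small rational disc containing $x_i$ misses $Z$ and the other curves, and meets $\gamma_i$ only within a short arc through $x_i$. Choose these discs disjoint. In coordinates centred at $x_i$ with $Y_u=\partial/\partial y_1$, the short arc is a graph $y_1=f(y_2)$. Take $\varphi_i=\chi(y_1)\psi(y_2)$ supported in the disc. Here $\chi'=1$ near $0$, and $\psi\geq0$ is positive at $0$ and has sufficiently small support. Then
\[
m_i:=\int_{\gamma_i}\jb{\nabla v}\,Y_u\cdot\nabla\varphi_i\,d\tau>0 .
\]
By approximation we may take $\varphi_i\in\D$.

For $\Phi=(\varphi_1,\dots,\varphi_N)\in\D^N$ with nonempty disjoint supports, let $\B_\Phi$ be the set of fully lit $u$ that have a \emph{witness}. By this we mean data $(v,\lambda',\kappa,e)$ as in the theorem, and integral curves $\gamma_i$ with common labels $q_\pm$, such that
\begin{itemize}
\item $K=\bigcup_j\operatorname{supp}\varphi_j$ misses $Z$;
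\item $\gamma_i$ misses $\operatorname{supp}\varphi_j$ for $j\neq i$;
\item $m_i>0$ for all $i$.
\end{itemize}
Encode each curve by its interval of definition and its extension by constants to an element of $C(\R,\R^2)$. The data then range over a Polish space and the conditions are Borel, so $\B_\Phi$ is analytic. It suffices to prove that $\B_\Phi$ is thin, with $V$ the span of $\Phi$.

\emph{Step 2: comparison of two witnesses.}
To a witness we attach the parameter
\[
\omega=\big(\lambda',\kappa,e,q_-,v(q_-),q_+,v(q_+)\big)\in\R^{N-1},
\]
entering zeros for a label $\partial\Omega$. Its \emph{type} records which labels are $\partial\Omega$, and whether $Z$ is empty.

Fix $u$ and a witness. Consider $\tilde u=u+\sum\varepsilon_j\varphi_j$, with a witness of the same type, and suppose that $|\varepsilon|$, $\|\tilde v-v\|_{C^1}$ and $d=|\tilde\omega-\omega|$ are small. We claim that
\begin{equation}\label{E:lip}
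-\varepsilon_i\leq Cd\qquad(i=1,\dots,N),
\end{equation}
where $C$ and the required smallness depend only on $u$ and its witness.

Let $W$ be given by Lemma \ref{L:comp}. Since $\tilde u=u$ on $\partial\Omega$, condition \eqref{E:bdry} gives $|W|\leq Cd$ there. At an interior label $q$,
\[
|\tilde v(q)-v(q)|\leq|\tilde v(q)-\tilde v(\tilde q)|+|\tilde v(\tilde q)-v(q)|\leq Cd ,
\]
so $|W(q)|\leq Cd$ as well. Along $\gamma_i$, the difference $I-\tilde I$ vanishes off $\operatorname{supp}\varphi_i$. The curve spends a finite time in that support, by \eqref{E:osc}, and there
\[
I-\tilde I=\varepsilon_i\,Y_u\cdot\nabla\varphi_i+O(\varepsilon_i^2).
\]
Integrate \eqref{E:comp} along $\gamma_i$, between times at which it approaches its two labels. Using \eqref{E:osc} again, we find
\[
-Cd\leq\varepsilon_i\,\big(m_i/\rho+o(1)\big)+Cd .
\]
Since $m_i>0$, this proves \eqref{E:lip}.

\emph{Step 3: counting parameters.}
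Fix $u_0\in\F$. For each $t\in\R^N$ with $u_0+\sum t_j\varphi_j\in\B_\Phi$, choose a witness. Choose also an integer $k$ such that \eqref{E:lip} holds, with $C=k$, whenever $(\tilde t,\tilde v,\tilde\omega)$ is within $1/k$ of $(t,v,\omega)$.

The space $\R^N\times C^1(\Ob)\times\R^{N-1}$ is separable. So these values of $t$ fall into countably many classes, on each of which the type and $k$ are constant and the triples $(t,v,\omega)$ have diameter less than $1/k$. Within a class, \eqref{E:lip} applies in both directions, and gives $|\tilde t_i-t_i|\leq k|\tilde\omega-\omega|$. Thus $t$ is a Lipschitz function of $\omega$, which extends to a Lipschitz map $\R^{N-1}\to\R^N$. Its image is $\sigma$-compact and null. Hence $\B_\Phi$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:patch}]
Let $u$ satisfy (G2) and the conclusions of Lemma \ref{L:alg} and Proposition \ref{P:parallel}. Let $\Omega'$ be the open set where $X$ and $Y_u$ are both nonzero. Its complement in $\Omega$ consists of critical points of $I$, so is countable. Hence $\Omega'$ is connected and dense.

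On $\Omega'$, the pair $(p,q)=(\nabla u,\nabla v)$ satisfies
\[
R_{\lambda'}(q)=R_\lambda(p),\qquad \nabla R_{\lambda'}(q)\wedge\nabla R_\lambda(p)=0 .
\]
Fix $x_0\in\Omega'$. By Lemma \ref{L:curv} and the implicit function theorem, the solutions near $(\nabla u(x_0),\nabla v(x_0))$ form the graph of a map $q=\Psi(p)$ on a disc. This map is real analytic and semialgebraic. Since $\nabla v$ is continuous, $\nabla v=\Psi(\nabla u)$ near $x_0$. Taking the curl gives
\begin{equation}\label{E:curl}
\frac{\partial\Psi_2}{\partial p_1}\,u_{11}+\Big(\frac{\partial\Psi_2}{\partial p_2}-\frac{\partial\Psi_1}{\partial p_1}\Big)u_{12}-\frac{\partial\Psi_1}{\partial p_2}\,u_{22}=0 .
\end{equation}
Suppose that one of the three coefficients is not identically zero. Then \eqref{E:curl} confines $(\nabla u,D^2u)$ to a semialgebraic subset of $\R^5$ with empty interior. Such a set lies in an algebraic hypersurface, contrary to Lemma \ref{L:alg}. So all three coefficients vanish, and $\Psi(p)=kp+d$ for some $k\in\R$ and $d\in\R^2$.

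By analytic continuation, $R_{\lambda'}(kp+d)=R_\lambda(p)$ on all of $\R^2$. Since $R_\lambda$ is not constant, $k\neq0$. The identity reads
\[
b'+\frac{\ell_3'-\ell_H'\cdot(kp+d)}{\sqrt{1+|kp+d|^2}}=b+\frac{\ell_3-\ell_H\cdot p}{\sqrt{1+|p|^2}} .
\]
Both numerators are nonzero polynomials, and both radicands are irreducible. If the radicands were not proportional, then $1$ and the two square roots would be linearly independent over the field of rational functions. So they are proportional, which forces $d=0$ and $k=\pm1$. The identity now gives $b'=b$ and $\ell'=(k\ell_H,\ell_3)$.

Thus $\nabla v=k\nabla u$ near each point of $\Omega'$. The sign $k$ is locally constant, because $\nabla u$ does not vanish on an open set. It is therefore constant on $\Omega'$, and by continuity $\nabla v=k\nabla u$ on $\Omega$.
\end{proof}

Taking $E=\{0\}$ and $\kappa=1$ gives generic uniqueness for the Dirichlet problem, with no data at the singular points. Taking for $E$ the affine functions gives the following.

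\begin{corollary}
Let $\F=\{u\in C^\infty(\Ob):u=0\text{ on }\partial\Omega\}$. One image of a generic fully lit $u\in\F$ determines $u$ and the illumination, up to reflection and an additive constant, among all fully lit $C^1$ surfaces whose boundary lies in a non-vertical plane.
\end{corollary}

\begin{remark}
Three hypotheses of Theorem \ref{T:patch} cannot simply be removed.

\emph{Genericity.} Under frontal light, $\varphi_1+\varphi_2$ and $\varphi_1-\varphi_2$ have the same image whenever the $\varphi_i$ have disjoint compact supports.

\emph{Continuity of $\nabla v$.} Under frontal light, let $\max_{\partial\Omega}u<z_0<\max u$. Then the Lipschitz surface $\min(u,2z_0-u)$ has the same boundary values as $u$, and the same image almost everywhere.

\emph{Boundary information.} Suppose that $I-b$ extends to a smooth positive function on the plane, and take $\lambda'=(b,(-1/\varepsilon,0,1))$. The equation for $v$ becomes $\partial_1v=\varepsilon\big((I-b)\jb{\nabla v}-1\big)$. Prescribe $v=0$ on a line $x_1=\text{const}$. For small $\varepsilon$ the characteristics are $C^1$-close to parallel lines on compact sets, so there is a smooth solution near $\Ob$. Every such image therefore has infinitely many interpretations as a shallow relief under grazing light. This is the regime studied by A.~Pentland \cite{Pe90}.
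\end{remark}

\section{Conclusion}

We have proved that one image generically determines a Lambertian surface and its illumination, in two settings. Theorem \ref{T:solid} needs no depth data. It determines an obliquely lit solid on the basins of its peaks, and on the whole lit set under condition \eqref{E:rim}. Theorem \ref{T:patch} needs the boundary heights up to finitely many parameters, and determines the entire patch among $C^1$ surfaces. In both settings, the choices that are locally possible at the singular points fail to fit together into a second surface on the region in question.

Several questions remain. We do not know whether a solid can be misread at a pit or saddle outside the closure of $P(u)$. Proposition \ref{P:conn} uses the full Taylor series of the competing solid, and we do not know how much smoothness is needed. Self-occlusion and cast shadows are outside our model. Finally, the arguments give no stability estimate, and the examples of I.~Barnes and K.~Zhang \cite{BZ00} suggest that one would require a priori bounds on the surface.

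\begin{thebibliography}{99}

\bibitem{BZ00} I.~Barnes and K.~Zhang, \emph{Instability of the eikonal equation and shape from shading}, M2AN Math. Model. Numer. Anal. \textbf{34} (2000), 127--138.

\bibitem{BC08} P.~Bernard and G.~Contreras, \emph{A generic property of families of Lagrangian systems}, Ann. of Math. \textbf{167} (2008), 1099--1108.

\bibitem{Bl87} A.~Blake, \emph{Ambiguity of shading and stereo contour}, Proc. Alvey Vision Conference, 1987.

\bibitem{BZK85} A.~Blake, A.~Zisserman and G.~Knowles, \emph{Surface descriptions from stereo and shading}, Image Vision Comput. \textbf{3} (1985), 183--191.

\bibitem{Br82} A.~R. Bruss, \emph{The eikonal equation: some results applicable to computer vision}, J. Math. Phys. \textbf{23} (1982), 890--896.

\bibitem{Ch72} J.~P.~R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. \textbf{13} (1972), 255--260.

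\bibitem{DO94} P.~Dupuis and J.~Oliensis, \emph{An optimal control formulation and related numerical methods for a problem in shape reconstruction}, Ann. Appl. Probab. \textbf{4} (1994), 287--346.

\bibitem{Ho70} B.~K.~P. Horn, \emph{Shape from shading: a method for obtaining the shape of a smooth opaque object from one view}, Ph.D. thesis, MIT, 1970.

\bibitem{HSY92} B.~R. Hunt, T.~Sauer and J.~A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem{Ke95} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LRT93} P.-L. Lions, E.~Rouy and A.~Tourin, \emph{Shape-from-shading, viscosity solutions and edges}, Numer. Math. \textbf{64} (1993), 323--353.

\bibitem{Ol91a} J.~Oliensis, \emph{Uniqueness in shape from shading}, Int. J. Comput. Vision \textbf{6} (1991), 75--104.

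\bibitem{Ol91b} J.~Oliensis, \emph{Shape from shading as a partially well-constrained problem}, CVGIP: Image Understanding \textbf{54} (1991), 163--183.

\bibitem{Pe90} A.~P. Pentland, \emph{Linear shape from shading}, Int. J. Comput. Vision \textbf{4} (1990), 153--162.

\bibitem{PCF06} E.~Prados, F.~Camilli and O.~Faugeras, \emph{A viscosity solution method for shape-from-shading without image boundary data}, M2AN Math. Model. Numer. Anal. \textbf{40} (2006), 393--412.

\bibitem{RT92} E.~Rouy and A.~Tourin, \emph{A viscosity solutions approach to shape-from-shading}, SIAM J. Numer. Anal. \textbf{29} (1992), 867--884.

\bibitem{Sa92} B.~V.~H. Saxberg, \emph{Existence and uniqueness for shape from shading around critical points: theory and an algorithm}, Int. J. Robotics Res. \textbf{11} (1992), 202--224.

\bibitem{SKB96} I.~Shimshoni, R.~Kimmel and A.~M. Bruckstein, \emph{Global shape from shading}, Comput. Vis. Image Underst. \textbf{64} (1996), 188--189.

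\bibitem{Xi15} Y.~Xiong, A.~Chakrabarti, R.~Basri, S.~J. Gortler, D.~W. Jacobs and T.~Zickler, \emph{From shading to local shape}, IEEE Trans. Pattern Anal. Mach. Intell. \textbf{37} (2015), 67--79.

\end{thebibliography}

\end{document}
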